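# A short proof that regularized Stein thinning converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard, Staber and Da Veiga proved that regularized Stein thinning of a biased Markov chain converges almost surely to the target distribution. We give a short, self-contained proof. The argument is deterministic, and uses only that the path of the chain is dense. For nonnegative regularization it gives a sharp statement: the output converges if and only if the candidates are dense, the output size tends to infinity, and the regularization parameter tends to zero. We also prove directly that the inverse multiquadric Stein discrepancy controls weak convergence, with no growth condition on the score.

## 1. The theorem and what is new

### Setting

Write $\mu(f)=\int f\,d\mu$, and write $\Rightarrow$ for weak convergence. Let $P$ be a probability measure on $\mathbb R^d$ with positive density $p\in C^2$, and put

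$$s=\nabla\log p,\qquad U=-\log p,\qquad L=\sum_{j=1}^d(\partial_j^2\log p)^+ .$$

Throughout, $P$ is *distantly dissipative*: for some $\kappa,r_0>0$,

$$(s(x)-s(y))\cdot(x-y)\le-\kappa|x-y|^2\qquad\text{whenever }|x-y|\ge r_0 .$$

Fix $c,\ell>0$ and $\beta\in(0,1)$. The inverse multiquadric kernel and its Stein kernel are

$$k(x,y)=(c+|x-y|^2/\ell^2)^{-\beta},$$

$$k_p(x,y)=\nabla_x\cdot\nabla_yk+s(x)\cdot\nabla_yk+s(y)\cdot\nabla_xk+s(x)\cdot s(y)\,k .$$

The kernel Stein discrepancy $D(\mu)$ of a finitely supported probability measure $\mu$ is defined by $D(\mu)^2=\iint k_p\,d\mu\,d\mu$.

*Regularized Stein thinning* takes candidates $z_1,\dots,z_n$, a size $m\ge1$ and a parameter $\lambda$. For $t=1,\dots,m$ it chooses

$$x_t\in\operatorname*{argmin}_{x\in\{z_1,\dots,z_n\}}\Big\{k_p(x,x)+2\sum_{j<t}k_p(x_j,x)+L(x)+\lambda t\,U(x)\Big\},\tag{1}$$

breaking ties arbitrarily. Its output is $\frac1m\sum_{t\le m}\delta_{x_t}$. Given an infinite sequence of candidates, $\mu_n$ denotes the output for the first $n$ of them, with size $m_n$ and parameter $\lambda_n$.

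The main convergence theorem of Bénard, Staber and Da Veiga is the following.

**Theorem A** ([1, Theorem 3.6 and Assumption 3.5]). *Let $Q$ be a probability measure with $P\ll Q$. Put $r=dP/dQ$ and $G=2\beta d/\ell^2+|s|^2$. Let the candidates $(Z_i)$ form a time-homogeneous, $Q$-invariant, $V$-uniformly ergodic Markov chain, with $V\ge r\sqrt G$. Suppose that, for some $\gamma>0$, we have $\sup_i\mathbb E F(Z_i)<\infty$ for each of*

$$F=e^{\gamma|U|},\qquad F=e^{\gamma L},\qquad F=e^{\gamma\max(1,r^2)G},\qquad F=r\sqrt G\,V .$$

*If $(\log n)^\alpha<m_n<n$ for some $\alpha>1$, and $\lambda_n=o(\log m_n/m_n)$, then $\mu_n\Rightarrow P$ almost surely.*

Here $V:\mathbb R^d\to[1,\infty)$, and $V$-uniform ergodicity of the transition kernel $K$ means that, for some $C<\infty$ and $\rho<1$,

$$\sup_{|f|\le V}|K^nf(x)-Q(f)|\le CV(x)\rho^n\qquad\text{for all }x,n.$$

### Previous work

The only earlier proof of Theorem A that I know is in [1, Appendix F]. It extends the proof of Riabiz et al. [2] for the unregularized algorithm, and has four parts.

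1. An induction bounds $D(\mu_n)^2$ by the squared discrepancy of the best reweighting of the $n$ candidates, plus three terms involving maxima over all candidates.
2. The discrepancy of the best reweighting tends to zero almost surely. This is imported from the proof of [2, Theorem 3], which uses importance weights and quantitative mixing.
3. A maximal lemma controls the three maxima, using the exponential moments and the lower bound on $m_n$.
4. The implication from $D(\mu_n)\to0$ to $\mu_n\Rightarrow P$ is imported from [3, Theorem 4]. That result rests on [4, Theorem 8], whose proof uses regularity estimates for the Stein equation of the Langevin diffusion and Bessel function asymptotics. It also assumes a Lipschitz score, a hypothesis that Theorem A does not list.

Related work treats some of these parts separately. Pronzato [5] analyses unregularized greedy algorithms on finite candidate sets. Hodgkinson, Salomone and Roosta [6] and Li, Dwivedi and Mackey [7] study optimal reweighting under geometric ergodicity and moment conditions. Wang et al. [8] prove strong consistency of unregularized thinning for certain Metropolis-adjusted Langevin chains when $m_n\gtrsim(\log n)^\delta$ with $\delta>2$. Barp et al. [9] extend part 4 to much more general kernels and to scores of at most root-exponential growth. See [10] for a recent account of the field.

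### What is new

We compare the algorithm with **one fixed finitely supported measure**, instead of the best reweighting of a growing sample. Every integral against this measure is a finite constant independent of $n$. This removes parts 2 and 3. Part 1 becomes a telescoping sum (Lemma 1). Part 4 is proved from a single scaling inequality (Lemma 3).

The same argument gives a stronger theorem.

**Theorem B.** *Let $(z_i)$ be any sequence in $\mathbb R^d$, and let $\lambda_n\ge0$. Then $\mu_n\Rightarrow P$ if and only if*

$$\{z_i\}\text{ is dense in }\mathbb R^d,\qquad m_n\to\infty,\qquad\lambda_n\to0.\tag{2}$$

*For $\lambda_n$ of arbitrary sign, (2) is still sufficient provided that*

$$\lambda_n^-\max_{i\le n}|U(z_i)|\to0,\qquad\text{where }\lambda^-=\max(-\lambda,0).\tag{3}$$

The proof in [1] takes $\lambda>0$. In that case Theorem B shows that the four moment conditions, the lower bound on $V$, and the rate conditions on $m_n$ and $\lambda_n$ are all unnecessary. We include (3) because the statement of Theorem A does not specify a sign.

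Sections 2–5 contain the whole proof of Theorem A. They use only textbook analysis and probability, and no result on Stein discrepancies. Section 6 proves the necessity in Theorem B.

Several ingredients are borrowed ideas. Bounding a greedy minimum by an average goes back to Jones [11] and Barron [12]. The convex hull viewpoint is standard in kernel herding [13]. Obtaining tightness from a radial test field follows [4], and identifying the limit through a distributional equation follows [9].

## 2. Preliminaries

The letter $C$ denotes a positive constant that may change from line to line. It never depends on $n$, $x$ or the scale $R$.

### Dissipativity controls the size of the score

We claim that

$$|s(x)|+\tfrac\kappa2|x|^2\le C-x\cdot s(x)\qquad\text{for all }x.\tag{4}$$

For $|x|\ge r_0+1$, choose a unit vector $y$ with $s(x)\cdot y=-|s(x)|$. Dissipativity gives

$$x\cdot s(x)+|s(x)|=s(x)\cdot(x-y)\le(|x|+1)\max_{|v|=1}|s(v)|-\kappa(|x|-1)^2,$$

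which implies (4). For the remaining $x$, use continuity.

Inequality (4) has two consequences. First, $p$ decreases along rays outside a ball. Thus $p$ is bounded, and **$U$ is bounded below**. Second, the divergence theorem gives $-\int_{|x|\le R}x\cdot\nabla p\,dx\le d$. Integrating (4) against $P$ over growing balls therefore shows that **$P(|s|)<\infty$**.

### A feature map

The Gamma integral and the Fourier transform of a Gaussian give

$$k(x,y)=\frac{\ell^{2\beta}}{\Gamma(\beta)}\int_0^\infty e^{-u|x-y|^2}e^{-c\ell^2u}u^{\beta-1}\,du=\int e^{\mathrm i\omega\cdot(x-y)}w(\omega)\,d\omega,$$

where

$$w(\omega)=\frac{\ell^{2\beta}}{\Gamma(\beta)}\int_0^\infty(4\pi u)^{-d/2}e^{-|\omega|^2/(4u)}e^{-c\ell^2u}u^{\beta-1}\,du .$$

By Tonelli's theorem, $\int(1+|\omega|^2)w<\infty$. The function $w$ is positive and decreasing in $|\omega|$, so $1/w$ is locally bounded. Substituting $u=v/R^2$ and using $e^{-c\ell^2v/R^2}\ge e^{-c\ell^2v}$ gives

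$$w(\omega/R)\ge R^{d-2\beta}w(\omega)\qquad(R\ge1).\tag{5}$$

Regard $H=L^2(w\,d\omega;\mathbb C^d)$ as a real Hilbert space, and define $\Phi:\mathbb R^d\to H$ by

$$\Phi(x)(\omega)=(s(x)+\mathrm i\omega)e^{\mathrm i\omega\cdot x}.$$

Differentiating the Fourier representation of $k$ gives $\langle\Phi(x),\Phi(y)\rangle=k_p(x,y)$. Hence $\Phi$ is continuous and $D(\mu)=\|\mu(\Phi)\|$.

Since $\|\Phi\|\le C(1+|s|)$, the map $\Phi$ is $P$-integrable, and

$$P(\Phi)=0.\tag{6}$$

Indeed, $P(\Phi)(\omega)=\int\nabla\big(p(x)e^{\mathrm i\omega\cdot x}\big)\,dx$, which vanishes because $p$ and $\nabla p$ are integrable.

## 3. The discrepancy tends to zero

**Lemma 1.** *Let $\mu$ be the output of (1), with any $\lambda\in\mathbb R$. For every probability measure $\nu$ on $\{z_1,\dots,z_n\}$,*

$$D(\mu)^2+\lambda\mu(U)\le D(\nu)^2+\lambda\nu(U)+\frac{1+\log m}{m}A_\nu,\qquad A_\nu:=\nu(\|\Phi\|^2+L).$$

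*Proof.* Put $S_t=\sum_{j\le t}\Phi(x_j)$ and $a_t=\|S_t\|^2/t$, with $S_0=0$ and $a_0=0$. By (1), $x_t$ minimizes

$$\|S_{t-1}+\Phi(x)\|^2+L(x)+\lambda tU(x)$$

over the candidates. The minimum is at most the $\nu$-average, and $L(x_t)\ge0$. Therefore

$$ta_t+\lambda tU(x_t)\le(t-1)a_{t-1}+2\langle S_{t-1},\nu(\Phi)\rangle+A_\nu+\lambda t\,\nu(U).$$

The cross term is at most $2\sqrt{(t-1)a_{t-1}}\,D(\nu)\le a_{t-1}+tD(\nu)^2$. Dividing by $t$ gives

$$a_t-a_{t-1}+\lambda U(x_t)\le D(\nu)^2+\lambda\nu(U)+A_\nu/t .$$

Average over $t=1,\dots,m$, and note that $a_m/m=D(\mu)^2$. ∎

**Lemma 2.** *Under (2) and (3), $D(\mu_n)\to0$.*

*Proof.* By density and continuity, the closed convex hull of $\{\Phi(z_i)\}$ contains every $\Phi(x)$. It therefore contains their mean $P(\Phi)$, which is $0$ by (6). So, given $\varepsilon>0$, there is a probability measure $\nu$ on finitely many of the $z_i$ with $D(\nu)^2\le\varepsilon$.

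Fix this $\nu$. For all large $n$, Lemma 1 gives

$$D(\mu_n)^2\le\varepsilon+\frac{1+\log m_n}{m_n}A_\nu+\lambda_n\nu(U)-\lambda_n\mu_n(U).$$

The second and third terms tend to zero. The last term is at most

$$\lambda_n^+|\inf U|+\lambda_n^-\max_{i\le n}|U(z_i)|,$$

which also tends to zero. Hence $\limsup D(\mu_n)^2\le\varepsilon$. ∎

## 4. The discrepancy controls weak convergence

**Lemma 3.** *If $\mu_n$ are any finitely supported probability measures with $D(\mu_n)\to0$, then $\mu_n\Rightarrow P$.*

*Proof.* For a scalar function $f$, write $Tf=sf+\nabla f$ and $f_R(x)=f(x/R)$. Let $\mathcal B$ be the space of functions

$$f(x)=\int b(\omega)e^{\mathrm i\omega\cdot x}\,d\omega,\qquad b\in C_c^\infty(\mathbb R^d;\mathbb C).$$

This is a dense subspace of the Schwartz space. It is closed under products, conjugation, dilation and multiplication by coordinates.

For such an $f$,

$$\mu_n(Tf_R)=\int R^db(R\omega)\,\mu_n(\Phi)(\omega)\,d\omega.$$

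By Cauchy–Schwarz and (5), for all $R\ge1$,

$$|\mu_n(Tf_R)|\le D(\mu_n)\Big(R^d\!\int\frac{|b(\omega)|^2}{w(\omega/R)}\,d\omega\Big)^{1/2}\le C_fR^\beta D(\mu_n),\tag{7}$$

where $C_f^2=\int|b|^2/w<\infty$. We use (7) with large $R$ for tightness, and with $R=1$ to identify the limit.

*Tightness.* Fix $f\in\mathcal B$ with $f\ge0$ everywhere and $f\ge1$ on the unit ball. For example, take $f(x)=|g(\varepsilon x)|^2$, where $g\in\mathcal B$, $g(0)=2$ and $\varepsilon$ is small.

Apply (7) to each function $x^{(j)}f(x)$, take the $j$-th component, sum over $j$, and multiply by $R$. Since $D(\mu_n)$ is bounded,

$$\big|\mu_n\big((x\cdot s)f_R+\operatorname{div}(xf_R)\big)\big|\le CR^{1+\beta}.$$

The function $\operatorname{div}(xf_R)=(\operatorname{div}(xf))_R$ is bounded uniformly in $R$, and so is $f_R$. Multiplying (4) by $f_R$ and integrating therefore gives

$$\int_{|x|\le R}(|s|+|x|^2)\,d\mu_n\le CR^{1+\beta}.$$

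In particular, the integral of $1+|s|/|x|^2$ over the shell $R/2<|x|\le R$ is at most $CR^{\beta-1}$. As $\beta<1$, we can sum over dyadic shells:

$$\int_{|x|>R}\Big(1+\frac{|s|}{|x|^2}\Big)\,d\mu_n\le CR^{\beta-1}\qquad(R\ge1).\tag{8}$$

Thus $(\mu_n)$ is tight.

*The limit.* Use (8) with $R=1$, and the boundedness of $s$ on the unit ball. For every $C^1$ function $f$, this gives

$$|\mu_n(Tf)|\le C\|f\|_*,\qquad\|f\|_*:=\sup_x\big((1+|x|^2)|f(x)|+|\nabla f(x)|\big),$$

with $C$ independent of $f$ and $n$. By (7), $\mu_n(Tf)\to0$ for $f\in\mathcal B$, and hence for every $f$ in the $\|\cdot\|_*$-closure of $\mathcal B$. This closure contains the Schwartz space, and so, by mollification, it contains $C_c^1$.

Take $f=\psi/p$ with $\psi\in C_c^\infty$. Then $Tf=\nabla\psi/p$ is continuous with compact support. Every subsequential weak limit $\mu$ of $(\mu_n)$ therefore satisfies

$$\int\nabla\psi\;p^{-1}\,d\mu=0\qquad\text{for all }\psi\in C_c^\infty .$$

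So the locally finite measure $p^{-1}\mu$ has zero distributional gradient, and is a constant multiple of Lebesgue measure. Since $\mu$ is a probability measure, $\mu=P$. Prokhorov's theorem now gives $\mu_n\Rightarrow P$. ∎

Condition (3) is automatic when $\lambda_n\ge0$. Lemmas 2 and 3 thus prove both sufficiency statements of Theorem B.

## 5. Proof of Theorem A

The hypotheses give $m_n\to\infty$ and $\lambda_n\to0$. It remains to check that, almost surely, the path is dense and (3) holds.

Let $B$ be an open ball. Then $Q(B)>0$, because $P(B)>0$ and $P\ll Q$. Let $E$ be the event that the chain ever visits $B$. For every $j$,

$$\Pr(E\mid Z_1,\dots,Z_j)\ge\lim_{n\to\infty}K^n(Z_j,B)=Q(B)>0 .$$

By Lévy's zero–one law, the left side tends almost surely to $\mathbf 1_E$. Hence $\Pr(E)=1$. Applying this to the countably many balls with rational centre and radius shows that $\{Z_i\}$ is almost surely dense. **For $\lambda_n\ge0$ the proof is complete.**

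For $\lambda_n$ of arbitrary sign, Markov's inequality and the first moment condition give

$$\Pr\big(|U(Z_i)|>2\gamma^{-1}\log i\big)\le Ci^{-2}.$$

By the Borel–Cantelli lemma, almost surely $\max_{i\le n}|U(Z_i)|=O(\log n)=O(m_n^{1/\alpha})$. Since $|\lambda_n|m_n^{1/\alpha}\to0$, condition (3) holds. ∎

## 6. Necessity in Theorem B

This section is not needed for Theorem A. Suppose that $\lambda_n\ge0$ and $\mu_n\Rightarrow P$.

Every open ball has positive $\mu_n$-mass for all large $n$, so $\{z_i\}$ is dense. Applying the same observation to arbitrarily many disjoint balls gives $m_n\to\infty$.

Suppose that $\lambda_n\ge\delta>0$ along a subsequence. Since $U$ is continuous and bounded below, $P(U)\le\liminf\mu_n(U)$. Drop $D(\mu_n)^2$ in Lemma 1, divide by $\lambda_n$, and pass to the limit along the subsequence. This gives

$$P(U)\le\nu(U)+\|\nu(\Phi)\|^2/\delta$$

for every probability measure $\nu$ on finitely many $z_i$. In particular, $U$ is $P$-integrable.

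By continuity, $P(U)\le u+\|h\|^2/\delta$ for every $(h,u)$ in the closed convex hull of $\{(\Phi(z_i),U(z_i))\}$ in $H\times\mathbb R$. This hull contains every point $(\Phi(x),U(x))$, and hence their mean $(0,P(U))$. Combining these two points with weights $\theta$ and $1-\theta$ yields

$$P(U)-U(x)\le\theta\|\Phi(x)\|^2/\delta\qquad(0<\theta\le1).$$

Letting $\theta\to0$ gives $U\ge P(U)$ everywhere. So $U$ is constant, which is impossible for a probability density on $\mathbb R^d$. Hence $\lambda_n\to0$. ∎

## 7. Remarks

1. The proofs use only that $L$ is finite and nonnegative, and that $p$ is positive, $C^1$ and distantly dissipative. Taking $L=0$ and $\lambda_n=0$ gives the same characterization for ordinary Stein thinning.
2. Theorem B holds path by path, so $m_n$ and $\lambda_n$ may depend on the data. For $\lambda_n\ge0$, the only property of the transition kernel used in Section 5 is that $K^n(x,B)\to Q(B)$ for every $x$ and every ball $B$.
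3. Like Theorem A, Theorem B gives no rate in $n$. For instance, it shows that the choice $\lambda=1/\log m$, which Theorem A excludes, is consistent. This is compatible with the poor finite-sample performance of that choice reported in [1].
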